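\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cA}{\mathcal A}
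\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\la}{\lambda}
\newcommand{\es}{\epsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cohomology with highest weight coefficients]
{Cohomology of Lie superalgebras $\fsl_{m|n}$ and $\osp_{2|2n}$
with coefficients in highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every degree, the cohomology of $\fgl_{m|n}$, $\fsl_{m|n}$ and
$\osp_{2|2n}$ with coefficients in an arbitrary irreducible highest weight module
or Kac module, finite dimensional or not. The answer is given in terms of
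Kazhdan--Lusztig polynomials and the Koszul homology of Soergel modules for the even
subalgebra. For $\fgl_{n|n}$ it becomes a closed formula in the Jones--Ocneanu
trace. For $\fsl_{m|1}$ $(m\ge2)$ and $\osp_{2|2n}$, the cohomology of an irreducible
module is either zero or, up to an explicit shift, that of a single irreducible
module of $\fsl_m$ or $\fsp_{2n}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the ordinary (Chevalley--Eilenberg) cohomology of the type I Lie
superalgebras $\fsl_{m|n}$ and $\osp_{2|2n}$. The case of trivial coefficients goes
back to Fuks and Leites \cite{FL}; see \cite{Fe} for a recent treatment. After work of
Tanaka \cite{Ta} on $\fsl_{2|1}$ and of Scheunert and Zhang \cite{SZ}, the groups
$H^1$ and $H^2$ were computed by Su and Zhang \cite{SuZ} for finite dimensional
irreducible modules and Kac modules. Calculations in all degrees exist for special
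coefficients, such as certain tensor modules \cite{Pi}. Relative cohomology is better
understood \cite{Br,BKN}. In particular, Coulembier and Serganova \cite[\S3.1]{CS}
found the dimensions of the extension groups between irreducible modules in the
category $\cO$ of $\fgl_{m|n}$, and with them the dimensions of the groups
$H^i(\fg,\fh;L)$ relative to a Cartan subalgebra. To pass from these to
$H^i(\fg,L)$, one must also know their structure as a module over $S(\fh^*)$ and the
differentials of a spectral sequence.

Our aim is to remove both restrictions from the theorems of \cite{SuZ} on irreducible
modules and Kac modules: the degree will be arbitrary, and so will the highest
weight. The main result is Theorem \ref{main}. It shows that for every irreducible
highest weight module $L_\la$ of $\fg=\fgl_{m|n}$,
\[
H^*(\fg,L_\la)\cong\Tor^{S(\fh^*)}\big(\C,H^*(\fg,\fh;L_\la)\big),
\]
it describes $H^*(\fg,\fh;L_\la)$ by Soergel bimodules, and it gives a formula
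\[
\sum_i\dim H^i(\fg,L_\la)\,t^i=\sum_\mu l_{\mu\la}(t)\,Q_\mu(t).
\]
Here the $l_{\mu\la}$ are Brundan's Kazhdan--Lusztig polynomials, and $Q_\mu$ is the
combination \eqref{Q} of Poincar\'e polynomials of finite dimensional Koszul complexes
attached to the even subalgebra. The result for $\fsl_{m|n}$, including $m=n$,
follows by \eqref{sl}.

We evaluate these Koszul complexes in closed form for all $\la$ when $m=n$ or $n=1$,
and for all $m\ge n$ when $L_\la$ is locally finite over $\fgl_m$ (Corollaries
\ref{nn} and \ref{finite}, Theorem \ref{defect1}). In the remaining cases we have no
closed form for them, and computing them is a finite problem in linear algebra.
Proposition \ref{generic} shows that this is not an artefact of the method: for
generic $\la$ the cohomology is the homology of a single such complex. The
superalgebra $\osp_{2|2n}$ is treated in Theorem \ref{defect1}, and Kac modules in
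Theorem \ref{Kac}.

The proof starts from the antidominant irreducible modules. We realize them as twists
of modules induced from characters of parabolic subalgebras built from copies of
$\fgl_{1|1}$, which makes their cochain complexes computable. All other irreducible
modules are then reached by Zuckerman functors, and these act on cochains as Soergel
bimodules. We rely on the Kazhdan--Lusztig theory of
\cite{Br,CLW1,CLW2,BLW,CS}. The link between parity vanishing and semisimplicity
used in Lemma \ref{Z} is Vogan's \cite{Vo}, and was carried over to superalgebras by
Coulembier \cite[\S6]{Co}. The products in Lemma \ref{A} lift to tensor space those
found by Brundan and Goodwin \cite{BG} for Whittaker coinvariants. The connection of
Soergel bimodules with Markov traces comes from \cite{Kh,Ra}; see also \cite{WW}.

Section \ref{prelim} collects background material, and Section \ref{secKac} deals with
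Kac modules. Antidominant irreducible modules are treated in Section \ref{secanti} and
general ones in Section \ref{secirr}. Section \ref{secosp} is devoted to
$\osp_{2|2n}$. Appendix \ref{app} evaluates the Koszul complexes needed for the closed
formulae.

\section{Preliminaries on the general and special linear superalgebras}\label{prelim}

\subsection{Highest weight modules}
The ground field is $\C$. Parity shifts of modules do not affect our results and are
suppressed. Until Section \ref{secosp}, $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_{+1}$ is
$\fgl_{m|n}$ with $m\ge n\ge1$, and $r=m-n$. Let $\fb=\fh\oplus\fn$ be the upper
triangular Borel subalgebra. We name the diagonal entries
\[
\es_1,\dots,\es_m,\delta_n,\dots,\delta_1
\]
in this order, so the $\delta_k$ are numbered backwards. They are orthogonal, with
$(\es_i,\es_i)=1=-(\delta_k,\delta_k)$. Let $\Delta_0^+$ and $\Delta_1^+$ be the sets
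of even and odd positive roots, with half sums $\rho_0$ and $\rho_1$, and let
$\rho=\rho_0-\rho_1$. The Weyl group $W=S_m\times S_n$ has longest element $w_0$ and
acts by $w\cdot\la=w(\la+\rho)-\rho$. The longest element of $S_m$ is $w'$, of length
$N=m(m-1)/2$. We write $\mu\le\la$ if $\la-\mu$ is a sum of positive roots.

For $\la\in\fh^*$, let $M_\la$ be the Verma module and $L_\la$ its irreducible
quotient, and let $M_\la^{(0)}$, $L_\la^{(0)}$ be their counterparts for $\fg_0$. An
irreducible highest weight module for any other Borel subalgebra is a twist of some
$L_\la$ by an inner automorphism, so nothing is lost by fixing $\fb$. For a weight
module $M$, we write $M^*$ for the restricted dual and $M^\vee$ for its twist by the
Chevalley automorphism. Thus $L_\la^\vee\cong L_\la$.

We label $\la$ by the pair of words $(b_1\dots b_m\,|\,b'_1\dots b'_n)$, where
\[
b_i=(\la+\rho,\es_i)+\tfrac{r+1}2,\qquad b'_k=(\la+\rho,\delta_k)+\tfrac{r+1}2 .
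\]
The zero weight has $b_i=r+1-i$ and $b'_k=1-k$. Let $\Lambda$ be the set of weights
with integer labels such that the multiset of the $b_i$ is that of the $b'_k$ together
with $1,\dots,r$. These are the integral weights with the central character of the
trivial module.

\subsection{Lie superalgebra cohomology}
Let $(C^*(\fg,M),d)$ be the standard cochain complex, and $\iota_x$ the contraction
with $x\in\fg_0$. The action of $x$ on cochains is $d\iota_x+\iota_xd$. Hence, for a
weight module $M$, the subcomplex $C^*(\fg,M)^\fh$ computes $H^*(\fg,M)$. Put
\[
P(\fg,M)=\sum_i\dim H^i(\fg,M)\,t^i,\qquad P_\la=P(\fg,L_\la).
\]
If $P_\la\neq0$, then $\la$ lies in the root lattice and $L_\la$ has the central
character of $\C$. So $P_\la=0$ for $\la\notin\Lambda$.

Let $\sigma$ be the supertrace. An element $y\in\fh$ with $\sigma(y)=1$ acts
semisimply on $H^*(\fsl_{m|n},M)$. By the Hochschild--Serre sequence,
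$H^i(\fg,M\otimes\C_{c\sigma})$ is the sum of its $(-c)$-eigenspaces in degrees $i$ and
$i-1$. Therefore
\begin{equation}\label{sl}
P(\fsl_{m|n},M)=\frac1{1+t}\sum_{c\in\C}P(\fg,M\otimes\C_{c\sigma}).
\end{equation}
The irreducible highest weight modules of $\fsl_{m|n}$ are the restrictions of the
$L_\la$, and $L_\la\otimes\C_{c\sigma}=L_{\la+c\sigma}$. For these modules at most one
term of \eqref{sl} is non-zero if $m\ne n$.

Let $S=S(\fh^*)$, with $\fh^*$ in degree $2$, and let $D(S)$ be the derived category of
differential graded $S$-modules, with $X[1]^i=X^{i+1}$. Let $\fk$ be either $\fh$ or
$\fh+\fg_\alpha+\fg_{-\alpha}$, where $\alpha$ is an even simple root with reflection
$s$. For a $(\fg,\fk)$-module $M$, that is, a weight module locally finite over $\fk$,
the \emph{Cartan complex} is
\[
\cC_\fk(M)=\big(S(\fk^*)\otimes C^*(\fg,M)\big)^\fk,
\quad\text{with differential }\ d-\sum_j\xi^j\otimes\iota_{\xi_j}.
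\]
Here $\xi_j$ and $\xi^j$ are dual bases of $\fk$ and $\fk^*$. Write
$\cC(M)=\cC_\fh(M)\in D(S)$. This functor is exact in $M$. Filtering by polynomial
degree shows that a quasi-isomorphism of complexes of $\fh$-invariant cochains which
commutes with the contractions by $\fh$ induces a quasi-isomorphism of Cartan complexes.

\begin{lemma}\label{cartan}
Let $M$ be a $(\fg,\fk)$-module.

{\rm(1)} The inclusion of the relative complex $C^*(\fg,\fk;M)$ in $\cC_\fk(M)$ is a
quasi-isomorphism.

{\rm(2)} The cohomology of $\C\otimes^L_S\cC(M)$ is $H^*(\fg,M)$.

{\rm(3)} If $\fk\ne\fh$, restriction of polynomials gives a quasi-isomorphism
$S\otimes_{S^s}\cC_\fk(M)\to\cC(M)$, where $S^s\cong S(\fk^*)^\fk$.
\end{lemma}

\begin{proof}
A $\fk$-equivariant projection $\fg\to\fk$ is a connection in the algebra
$C^*(\fg,\C)$, over which $C^*(\fg,M)$ is a module. So (1) is Cartan's theorem
\cite[Chapters 4, 5]{GS}. For (2), a basis of $\fh^*$ is a regular sequence on
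$\cC(M)$ with quotient $C^*(\fg,M)^\fh$. For (3), filter both sides by polynomial
degree. Since $\fk$ acts semisimply on cochains and trivially on cohomology, the map
of first pages is the isomorphism
$S\otimes_{S^s}S(\fk^*)^\fk\otimes H^*(\fg,M)\to S\otimes H^*(\fg,M)$.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}
Let $\MM$ be the space of possibly infinite sums $\sum_{\mu\in\Lambda}c_\mu\bM_\mu$
with $c_\mu\in\Q(t)$, and let $\MM^+$ consist of those with all $c_\mu\in\Z[t]$. Recall
that $\Ext^i_{(\fg,\fh)}(M_\mu,E)=H^i(\fn,E)_\mu$. For $\la\in\Lambda$ put
\[
l_{\mu\la}=\sum_i\dim H^i(\fn,L_\la)_\mu\,t^i,\qquad
\bL_\la=\sum_\mu l_{\mu\la}\bM_\mu .
\]
Then $l_{\la\la}=1$. Every other $l_{\mu\la}$ lies in $t\Z[t]$, and vanishes unless
$\mu\in\Lambda$ and $\mu<\la$. We use two known facts, proved in \cite{CLW2,BLW} and
\cite[\S\S2.3, 3.1]{CS}.

\smallskip
\noindent(KL1) \emph{There is a function $p:\Lambda\to\Z/2$ such that $t^i$ occurs in
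$l_{\mu\la}$ only if $i\equiv p(\la)-p(\mu)$.}

\smallskip
\noindent(KL2) \emph{Let $\mathbb V$ and $\mathbb W$ be the natural
$U_q(\fsl_\infty)$-module and its dual, with bases $v_i$, $w_i$ as in
\cite[\S2.1]{CLW2}. Put $t=-q^{-1}$, and identify $\bM_\mu$, for $\mu=(b\,|\,b')$, with
\[
v_{b_1}\otimes\dots\otimes v_{b_m}\otimes w_{b'_n}\otimes\dots\otimes w_{b'_1}.
\]
Then $\bL_\la$ is the dual canonical basis element, that is, the unique bar-invariant
element of the completed tensor space which lies in $\bM_\la+t\MM^+$.}

\smallskip
Let $\cH$ be the Hecke algebra of $W$ over $\Z[t^{\pm1}]$, with standard basis $H_w$
and relations $(H_s-t^{-1})(H_s+t)=0$. Its Kazhdan--Lusztig basis is
$C_w\in H_w+\sum_{y<w}t\Z[t]H_y$, so that $C_s=H_s+t$. It acts on $\MM$ by
\[
H_s\bM_\mu=\bM_{s\cdot\mu}\ \text{ if }s\cdot\mu>\mu,\qquad
H_s\bM_\mu=-t\bM_\mu\ \text{ if }s\cdot\mu=\mu .
\]
On each $W$-orbit this is the module induced from the character $H_s\mapsto-t$ of a
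parabolic subalgebra.

\subsection{Soergel bimodules}
Put $B_s=S\otimes_{S^s}S[1]$. Soergel \cite{So2,So3} showed that the direct summands of
sums of shifts of tensor products of the $B_s$ have split Grothendieck ring $\cH$. The
indecomposable bimodule $B_w$ has class $C_w$, and $[-1]$ corresponds to $t$. Moreover
$\overline B_w=\C\otimes_SB_w$ is the intersection cohomology of the Schubert variety
$X_w$, placed in degrees $-\ell(w),\dots,\ell(w)$.

Let $\fs\subset\fh$ be a subspace, with annihilator $\fs^\perp\subset\fh^*$ and
coordinate ring $\C[\fs]=S/(\fs^\perp)$. Define a $\Q(t)$-linear form $\tau_\fs$ on
$\Q(t)\otimes\cH$ by
\begin{equation}\label{tau}
\tau_\fs(C_w)=\sum_{i,j}\dim\Tor_i^S\big(\C,B_w\otimes_S\C[\fs]\big)_j\,t^{j-i}.
\end{equation}
Since $B_w$ is free on each side, this is the Poincar\'e polynomial of the homology of
the finite dimensional Koszul complex $\overline B_w\otimes\bigwedge\fs^\perp$, with
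$\fs^\perp$ in degree $1$. By additivity, $\tau_\fs(C_{s_1}\cdots C_{s_j})$ is obtained
in the same way from $B_{s_1}\otimes_S\dots\otimes_SB_{s_j}$. These products span
$\cH$, so $\tau_\fs$ can be computed without knowing the $B_w$.

\section{Cohomology groups with coefficients in Kac modules}\label{secKac}

For any $\la\in\fh^*$ let $V_\la=\Ind_{\fg_0+\fg_{+1}}^\fg L^{(0)}_\la$. This module is
also coinduced from the $(\fg_0+\fg_{+1})$-module $L^{(0)}_{\la-2\rho_1}$. The ideal
$\fg_{+1}$ is odd and abelian, and acts on the latter by zero. Shapiro's lemma
therefore gives
\[
H^i(\fg,V_\la)\cong\bigoplus_k
H^{i-k}\big(\fg_0,(S^k\fg_{+1})^*\otimes L^{(0)}_{\la-2\rho_1}\big),
\]
where $S^k$ is the ordinary symmetric power. By the Cauchy formula the $\fg_0$-module
$S(\fg_{+1})$ is multiplicity free. Its set $\Xi$ of highest weights consists of the
$\nu=\sum_{k=1}^n\pi_k(\es_k-\delta_k)$ with $\pi$ a partition, and $\nu$ occurs in
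degree $|\nu|=\sum\pi_k$.

The summand belonging to $\nu$ is
$\Ext^*_{\fg_0}(L^{(0)}_\nu,L^{(0)}_{\la-2\rho_1})$. By central characters it vanishes
unless $\la-2\rho_1=w\cdot\nu$ for some $w\in W$. In that case the translation principle
identifies the part of $(L^{(0)}_\nu)^*\otimes L^{(0)}_{w\cdot\nu}$ with trivial
generalized central character as $L^{(0)}_{w\cdot0}$. We have proved the following.

\begin{theorem}\label{Kac}
If $\la=2\rho_1+w\cdot\nu$ with $w\in W$ and $\nu\in\Xi$, then
\[
H^i(\fg,V_\la)\cong H^{i-|\nu|}(\fg_0,L^{(0)}_{w\cdot0})\quad\text{for all }i.
\]
For all other $\la$ we have $H^*(\fg,V_\la)=0$.\qed
\end{theorem}

The right hand side is evaluated in \eqref{even} below.

\section{Cohomology groups with coefficients in antidominant irreducible modules}
\label{secanti}

Let $\cA$ be the set of integer sequences $a=(a_1\le\dots\le a_n)$. Let
$\la_a\in\Lambda$ be the weight whose second word is $a$ and whose first word is weakly
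increasing. These are the antidominant elements of $\Lambda$. Every $\la\in\Lambda$ is
uniquely $w\cdot\la_a$ with $w$ shortest in $wW_a$, where $W_a$ is the stabilizer of
$\la_a$. We call this the \emph{normal form} of $\la$.

For $c\in\Z$ let $\kappa(c)$ be the point of $[0,r]$ nearest to $c$. Set
\begin{equation}\label{data}
\begin{gathered}
i_k=k+\kappa(a_k),\qquad \gamma_k=\es_{i_k}-\delta_k,\\
\fs_a=\sum_{k=1}^n[\fg_{\gamma_k},\fg_{-\gamma_k}],\qquad
d(a)=N+\sum_{k=1}^n|a_k-\kappa(a_k)|.
\end{gathered}
\end{equation}

\subsection{Characters}
Multiply pairs of words by concatenation, $(b\,|\,b')(c\,|\,c')=(bc\,|\,b'c')$, and
identify $\bM_\mu$ with the label of $\mu$. Put
\[
y_c=(c\,|\,c),\qquad z_c=\sum_{i\le c}t^{c-i}y_i .
\]
Put $x_c=(c\,|\,\emptyset)$ for $1\le c\le r$, and $x_c=1$ otherwise. Let $k_c$ be the
number of entries of $a$ equal to $c$. With all products taken in increasing order of
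$c$, we have $\bM_{\la_a}=\prod_cx_cy_c^{k_c}$. Define
\begin{equation}\label{Aa}
\bA_a=\prod_cx_cz_c^{k_c}
=\sum_{e\in\Z_{\ge0}^n}t^{e_1+\dots+e_n}\,\bM_{\la_a-\sum e_k\gamma_k}.
\end{equation}

\begin{lemma}\label{A}
We have $\bL_{\la_a}=\bA_a$. In particular,
\[
\ch L_{\la_a}=\ch M_{\la_a}\Big/\prod_k(1+e^{-\gamma_k}).
\]
\end{lemma}

\begin{proof}
By (KL2) it suffices to show that $\bA_a$ is bar-invariant; the character then follows
by putting $t=-1$. All sums below become finite under the truncations which define the
completion in \cite[\S3]{CLW2}.

The Chevalley generators act by $E_iv_{i+1}=v_i$, $F_iv_i=v_{i+1}$, $E_iw_i=w_{i+1}$,
$F_iw_{i+1}=w_i$, and kill the other basis vectors. Their coproducts are
$1\otimes E_i+E_i\otimes K_{i,i+1}^{-1}$ and $F_i\otimes1+K_{i,i+1}\otimes F_i$. The bar
involution fixes $v_i$ and $w_i$. For any bracketing it satisfies
$\overline{u\otimes u'}=\Theta(\overline u\otimes\overline{u'})$, where
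$\Theta=\sum_\nu\Theta_\nu$, $\Theta_\nu\in U^+_\nu\otimes U^-_{-\nu}$ and $\Theta_0=1$.

Let $U_c$ be generated by $E_i,F_i,K_{i,i+1}^{\pm1}$ with $i<c$. Call a tensor
\emph{$c$-good} if it is bar-invariant and $U_c$ acts trivially on it. The formulae
above show that $U_c$ acts trivially on $z_c$. Also, $z_c$ is the element $\bL$ of a
one-dimensional $\fgl_{1|1}$-module, so it is $c$-good.

Let $u$ be $c$-good and let $i,j\le c$. Then $U^+_\nu v_i=0$ and $U^-_{-\nu}w_j=0$ unless
$\nu$ is a sum of simple roots of $U_c$. Hence $v_i\otimes u$ and $u\otimes w_j$ are
bar-invariant, and the map
\[
v_i\otimes w_j\longmapsto v_i\otimes u\otimes w_j\qquad(i,j\le c)
\]
commutes with $U_c$ and with the bar involution. Thus $z_cu$ is $c$-good and $x_cu$ is
$(c-1)$-good. The lemma follows by building the product \eqref{Aa} from right to left.
\end{proof}

\subsection{Cartan complexes}
The next lemma and its proof apply equally to $\osp_{2|2n}$ and to reductive Lie
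algebras.

\begin{lemma}\label{twist}
Let $\gamma_1,\dots,\gamma_k\in\Delta_1^+$ be linearly independent and mutually
orthogonal. Let $z\in\fh$ have real eigenvalues on $\fg$ and centralizer
$\fl=\fh+\sum_j\fg_{\pm\gamma_j}$. Let $\fu$ be the sum of its positive eigenspaces, and
$\rho_\fu$ the half sum of the even roots of $\fu$ minus that of the odd roots. Write the
set of even roots of $\fu$ as $v\Delta_0^+$ with $v\in W$. Suppose that
\[
\ch L_\la=\frac{\ch M_\la}{\prod_j(1+e^{-\gamma_j})},\qquad
\chi:=\la+\rho+\tfrac12\sum_j\gamma_j-\rho_\fu=\sum_jc_j\gamma_j
\]
with $c_j\in\Z$. Put $\fs=\sum_j[\fg_{\gamma_j},\fg_{-\gamma_j}]$. Then
$\cC(L_\la)\cong\C[\fs]\big[-\ell(v)-\sum|c_j|\big]$ in $D(S)$.
\end{lemma}

\begin{proof}
Let $\fq=\fl+\fu$ and $I=\Ind_\fq^\fg\C_\chi$.

\smallskip
{\bf Step 1:} \emph{$\cC(I^*)\cong\C[\fs][-\sum|c_j|]$.}
By Shapiro's lemma, restriction $C^*(\fg,I^*)^\fh\to C^*(\fq,\C_{-\chi})^\fh$ is a
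quasi-isomorphism, and it commutes with contractions by $\fh$. Since $\chi(z)=0$ and $z$ is
negative on $\fu^*$, the target equals
\[
C^*(\fl,\C_{-\chi})^\fh=\textstyle\bigwedge\fh^*\otimes\omega\,\C[u_1,\dots,u_k].
\]
Here $u_j$ is the product of the two cochains dual to $\fg_{\pm\gamma_j}$, and $\omega$
is a monomial of degree $\sum|c_j|$. For a suitable basis
$h_j\in[\fg_{\gamma_j},\fg_{-\gamma_j}]$ of $\fs$, the differential kills $\omega$ and
the $u_j$, and sends $\theta\in\fh^*$ to $\sum\theta(h_j)u_j$. So the Cartan complex is
the Koszul complex over $S[u_1,\dots,u_k]$ of the regular sequence
$\sum\theta(h_j)u_j-\theta$, where $\theta$ runs over a basis of $\fh^*$. It is therefore
quasi-isomorphic to $\omega\,\C[\fs]$.

\smallskip
{\bf Step 2:} \emph{Twisting.}
Let $\alpha$ be an even simple root with reflection $s$, and suppose that
$0\ne f\in\fg_{-\alpha}$ acts injectively on a weight module $M$. Let $M_f$ be the Ore
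localization. The twisting functor sends $M$ to $T_sM$, the twist of $M_f/M$ by an inner
automorphism representing $s$.

On $C^i(\fg,(M_f)^*)$ the element $f$ acts as the sum of an invertible operator and a
nilpotent operator which commute. Its action is thus both invertible and
null-homotopic. Hence this complex is acyclic, and so is $\cC((M_f)^*)$. The exact
sequence $0\to(M_f/M)^*\to(M_f)^*\to M^*\to0$ now shows that $\cC((T_sM)^*)$ is
$\cC(M^*)[-1]$, with the $S$-action twisted by $s$.

\smallskip
{\bf Step 3:} \emph{Identification of $L_\la$.}
Let $I'$ be the twist of $I$ by an inner automorphism representing $v^{-1}$. It is
induced from a parabolic subalgebra with even part $\fb\cap\fg_0$, so it has a finite
Verma flag over $\fg_0$. Apply the $T_s$ along a reduced expression of $v$ to obtain
$T_vI'$.

Twisting commutes with restriction to $\fg_0$ (cf.\ \cite[\S5]{CM}). By the theory of
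twisted Verma modules (\cite{AL}, \cite[\S2]{AS}), the injectivity required in Step 2
holds at each stage, and $\ch T_vM^{(0)}_\mu=\ch M^{(0)}_{v\cdot\mu}$. Put
$D=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2})$. Then
\[
D\ch T_vI'=v(D\ch I')
=e^{\chi+\rho_\fu}\prod_{\beta\in\Delta_1^+\setminus\{\gamma_j\}}
(e^{\beta/2}+e^{-\beta/2})=D\ch L_\la .
\]
Therefore $T_vI'\cong L_\la$. The twists of the $S$-action by $v^{-1}$ and $v$ cancel, so
Steps 1 and 2 give the assertion for $L_\la^*$. Finally, $L_\la$ is the twist of $L_\la^*$
by the Chevalley automorphism, which is $-1$ on $\fh$ and so preserves $\fs$.
\end{proof}

For $\la=\la_a$, take $z$ with $\es_i(z)=i$ and $\delta_k(z)=i_k$. Then $v=w'$. The $i$-th
eigenspace of $z$ on $\C^{m|n}$ has superdimension $0$ if $i$ is one of the $i_k$, and $1$
otherwise. The number $2(\rho_\fu,\es_i)$ is the total superdimension of the lower
eigenspaces minus that of the higher ones, and
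$(\rho_\fu,\delta_k)=(\rho_\fu,\es_{i_k})$.

If $i$ is the $c$-th index different from all $i_k$, this gives
$(\rho_\fu,\es_i)=c-\frac{r+1}2=(\la_a+\rho,\es_i)$. For $i=i_k$ it gives
$(\rho_\fu,\es_i)=\kappa(a_k)-\frac r2$. Hence
$\chi=\sum_k(a_k-\kappa(a_k))\gamma_k$. Lemmas \ref{A}, \ref{twist} and \ref{cartan}(2) now
yield the following.

\begin{theorem}\label{anti}
For $a\in\cA$ we have $\cC(L_{\la_a})\cong\C[\fs_a][-d(a)]$ in $D(S)$. Consequently
$P_{\la_a}=t^{d(a)}(1+t)^m$.\qed
\end{theorem}

\section{Cohomology groups with coefficients in arbitrary irreducible modules}
\label{secirr}

\subsection{Technical lemmas}
Fix an even simple root $\alpha$ with reflection $s$, and let
$\fk=\fh+\fg_\alpha+\fg_{-\alpha}$. For $\la\in\Lambda$, the module $L_\la$ is locally
$\fk$-finite exactly when $s\cdot\la<\la$. For an integral weight $\mu$ with
$s\cdot\mu<\mu$, let $M^\alpha_\mu=M_\mu/M_{s\cdot\mu}$ be the parabolic Verma module.

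Let $E\in\cO$ be an integral $(\fg,\fk)$-module, and let $\fn^\alpha$ be the nilradical of
$\fk+\fn$. By Shapiro's lemma, $\dim\Ext^i_{(\fg,\fk)}(M^\alpha_\mu,E)$ is the multiplicity
of the highest weight $\mu$ in the semisimple $\fk$-module $H^i(\fn^\alpha,E)$. The
Hochschild--Serre sequence for $\fn^\alpha\subset\fn$ therefore gives
\begin{equation}\label{HS}
\sum_{i,\mu}\dim H^i(\fn,E)_\mu\,t^i\bM_\mu
=\sum_{i,\ s\cdot\mu<\mu}\dim\Ext^i_{(\fg,\fk)}(M^\alpha_\mu,E)\,
t^i(\bM_\mu+t\bM_{s\cdot\mu}).
\end{equation}
Taking $E=L_\mu$ shows that $l_{s\cdot\mu,\mu}=t$, so $p(s\cdot\mu)\ne p(\mu)$. Note also
that, for $s\cdot\mu<\mu$,
\begin{equation}\label{Cs}
C_s\bM_{s\cdot\mu}=t\,C_s\bM_\mu=\bM_\mu+t\bM_{s\cdot\mu}.
\end{equation}

\begin{lemma}\label{Z}
Let $\la\in\Lambda$.

{\rm(1)} If $s\cdot\la<\la$, then $C_s\bL_\la=(t^{-1}+t)\bL_\la$ and
\[
B_s\otimes_S\cC(L_\la)\cong\cC(L_\la)[1]\oplus\cC(L_\la)[-1].
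\]

{\rm(2)} Otherwise there are integers $m_\nu\ge0$, almost all zero, such that
\[
C_s\bL_\la=\sum_\nu m_\nu\bL_\nu,\qquad
B_s\otimes_S\cC(L_\la)\cong\bigoplus_\nu\cC(L_\nu)^{\oplus m_\nu}.
\]
If $s\cdot\la>\la$, then $m_{s\cdot\la}=1$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{HS}, \eqref{Cs} and Lemma \ref{cartan}(3), because $S$ is free
over $S^s$ on generators of degrees $0$ and $2$.

For (2), let $\Gamma$ be the functor of $\fk$-finite vectors on integral weight modules, and
let $K$ be the Levi subgroup of the even group with Lie algebra $\fk$. The derived functors
of $\Gamma$ are
\[
R^i\Gamma M=H^i(\fk,\fh;\C[K]\otimes M),
\]
where $\xi\in\fg$ acts on a function $\phi:K\to M$ by
$(\xi\phi)(x)=({\rm Ad}\,x^{-1}\xi)\phi(x)$. See \cite{DV}, and \cite{Sa} for Zuckerman
functors of superalgebras. They commute with restriction to $\fg_0$, hence preserve $\cO$,
and they vanish for $i>2$. Poincar\'e duality for $(\fk,\fh)$ and the invariant integral on
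$\C[K]$ pair $R^i\Gamma M$ perfectly with $R^{2-i}\Gamma(M^*)$ for $M\in\cO$. The pairing is
$\fg$-invariant because $\fg$ acts pointwise. So
$(R^i\Gamma M)^\vee\cong R^{2-i}\Gamma(M^\vee)$.

In our case $\Gamma L_\la=0$. Hence $R\Gamma L_\la=U[-1]$ for a self-dual module $U\in\cO$.
The counit of adjunction is a class in $\Ext^1_{(\fg,\fh)}(U,L_\la)$. For every integral
$(\fg,\fk)$-module $E$, composition with it gives isomorphisms
\begin{equation}\label{adj}
\Ext^i_{(\fg,\fk)}(E,U)\cong\Ext^{i+1}_{(\fg,\fh)}(E,L_\la).
\end{equation}

\smallskip
{\bf Claim 1.} $\cC(U)\cong B_s\otimes_S\cC(L_\la)$.

The extension gives a morphism $\cC(U)\to\cC(L_\la)[1]$ in $D(S)$. By Lemma
\ref{cartan}(1) and \eqref{adj} with $E=\C$, its composite with $\cC_\fk(U)\to\cC(U)$ is an
isomorphism in $D(S^s)$. Now apply Lemma \ref{cartan}(3).

\smallskip
{\bf Claim 2.} $\sum_{i,\mu}\dim H^i(\fn,U)_\mu\,t^i\bM_\mu=C_s\bL_\la$.

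Apply $\Ext_{(\fg,\fh)}(-,L_\la)$ to $0\to M_{s\cdot\mu}\to M_\mu\to M^\alpha_\mu\to0$. The
maps $\Ext^i(M_\mu,L_\la)\to\Ext^i(M_{s\cdot\mu},L_\la)$ vanish by (KL1). So
$\Ext^*_{(\fg,\fh)}(M^\alpha_\mu,L_\la)$ has Poincar\'e polynomial
$l_{\mu\la}+t\,l_{s\cdot\mu,\la}$. The claim follows from \eqref{adj}, \eqref{HS} and
\eqref{Cs}. It also follows that every weight of $U^\fn$ lies in $\Lambda$ and has parity
$p(\la)+1$.

\smallskip
{\bf Claim 3.} \emph{$U$ is semisimple.}

Let $\nu$ be a weight of $U^\fn$, and let $J$ be the radical of $M_\nu$. Suppose that some
map $J\to U$ is non-zero, and let $\mu$ be a maximal weight of its image. Then $\mu\ne\nu$ is
a weight of $U^\fn$, and $\Hom(J,M_\mu^\vee)\ne0$. Since $\Hom(M_\nu,M_\mu^\vee)=0$, we get
\[
0\ne\Ext^1(L_\nu,M_\mu^\vee)\cong\Ext^1(M_\mu,L_\nu).
\]
This contradicts (KL1), as $p(\mu)=p(\nu)$. Thus every highest weight vector of $U$
generates an irreducible submodule.

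Now let $\nu$ be a maximal weight of $U$. Its weight space generates a submodule
$U'\cong L_\nu^{\oplus k}$. By self-duality there is a surjection $U\to L_\nu^{\oplus k}$. It
is bijective in weight $\nu$, hence on $U'$. So $U'$ is a direct summand. Its complement is
self-dual by the Krull--Schmidt theorem, and the claim follows by induction on the length.

\smallskip
Part (2) now holds with $m_\nu=[U:L_\nu]=\dim U^\fn_\nu$. If $s\cdot\la>\la$, then
$\bM_{s\cdot\la}$ has coefficient $1$ in $C_s\bL_\la$, so $m_{s\cdot\la}=1$.
\end{proof}

Let $\mathbb K\subset\MM$ be the space of finite $\Q(t)$-linear combinations of the $\bL_\la$.
By Lemma \ref{Z} it is stable under $\cH$. Define a linear form $P$ on $\mathbb K$ by
$P(\bL_\la)=P_\la$.

Theorem \ref{anti} and repeated use of Lemma \ref{Z} show that
$C_{s_1}\cdots C_{s_j}\bA_a=\sum_{\nu,i}c_{\nu,i}t^i\bL_\nu$ is a finite sum, with
non-negative integers $c_{\nu,i}=c_{\nu,-i}$, and that
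\begin{equation}\label{dec}
B_{s_1}\otimes_S\dots\otimes_SB_{s_j}\otimes_S\C[\fs_a][-d(a)]
\cong\bigoplus_{\nu,i}\cC(L_\nu)[-i]^{\oplus c_{\nu,i}}\quad\text{in }D(S).
\end{equation}

\begin{lemma}\label{lin}
{\rm(1)} For $h\in\Q(t)\otimes\cH$ we have $P(h\bA_a)=t^{d(a)}\tau_{\fs_a}(h)$.

{\rm(2)} If $C_w\bA_a\in\bM_\la+t\MM^+$, then $C_w\bA_a=\bL_\la$, and so
$P_\la=t^{d(a)}\tau_{\fs_a}(C_w)$.
\end{lemma}

\begin{proof}
For (1), apply $\C\otimes^L_S-$ to \eqref{dec} and use linearity. For (2), recall that $C_w$
is an integral combination of products of the $C_s$. Hence
$C_w\bA_a-\bL_\la=\sum c_\nu\bL_\nu$ is a finite sum with $c_\nu(t)=c_\nu(t^{-1})$, and it
lies in $t\MM^+$. If $\nu$ were maximal with $c_\nu\ne0$, then $c_\nu$ would be the
coefficient of $\bM_\nu$ and would lie in $t\Z[t]$, which is impossible.
\end{proof}

It remains to express the $\bM_\mu$ through the $\bA_a$. Fix $a\in\cA$, with multiplicities
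$k_c$. For $j=(j_c)_{c\in\Z}$ with $0\le j_c\le k_c$, let $a^j\in\cA$ be obtained by lowering
$j_c$ of the entries $c$ of $a$ to $c-1$, simultaneously for all $c$. Define
$g_{a,j}\in\Z[t]$ by
\begin{equation}\label{g}
\sum_jg_{a,j}\prod_cu_c^{j_c}
=\prod_{c\notin[1,r]}\prod_{i=1}^{k_c}(1-t^{2i-1}u_c)
\prod_{c\in[1,r]}\prod_{i=1}^{k_c}(1+t^{2i}u_c).
\end{equation}
We also need the idempotent
\[
e_a=\sum_{y\in W_a}(-t)^{\ell(y)}H_y\Big/\sum_{y\in W_a}t^{2\ell(y)} .
\]

\begin{lemma}\label{straight}
$\bM_{\la_a}=e_a\sum_jg_{a,j}\bA_{a^j}$.
\end{lemma}

\begin{proof}
We have $e_a\bM_{\la_a}=\bM_{\la_a}$, and $e_aC_s=0$ for each simple reflection $s\in W_a$. So
we may compute modulo $\sum_{s\in W_a}C_s\MM$. By \eqref{Cs}, this allows us to replace
adjacent letters $ci$, with $i<c$, by $ic$ at the cost of a factor $-t$. This may be done in
either word, at positions belonging to a single factor $x_cy_c^{k_c}$ of $\bM_{\la_a}$. Within
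such a factor we thus have
\[
y_cz_{c-1}\equiv t^2z_{c-1}y_c,\qquad x_cz_{c-1}\equiv-t\,z_{c-1}x_c\quad(\text{if }1\le c\le r).
\]
Since $y_c=z_c-tz_{c-1}$, the first relation gives
$y_c^{k+1}\equiv y_c^kz_c-t^{2k+1}z_{c-1}y_c^k$. By induction, $y_c^k$ is congruent to the
result of replacing $u^j$ by $z_{c-1}^jz_c^{k-j}$ in $\prod_{i=1}^k(1-t^{2i-1}u)$. For
$1\le c\le r$, moving $x_c$ past $z_{c-1}^j$ replaces $u$ by $-tu$. Finally,
$\prod_cz_{c-1}^{j_c}x_cz_c^{k_c-j_c}=\bA_{a^j}$.
\end{proof}

\subsection{Main result}
For $\mu=x\cdot\la_a$ in normal form, put
\begin{equation}\label{Q}
Q_\mu=\sum_jg_{a,j}\,t^{d(a^j)}\,\tau_{\fs_{a^j}}(H_xe_a).
\end{equation}
This sum has at most $2^n$ terms. Its ingredients are defined in \eqref{tau}, \eqref{data}
and \eqref{g}.

\begin{theorem}\label{main}
Let $\fg=\fgl_{m|n}$ and $\la\in\fh^*$. If $\la\notin\Lambda$, then $H^*(\fg,L_\la)=0$.
Otherwise let $\la=w\cdot\la_a$ be the normal form, and let $w=s_1\cdots s_k$ be reduced.

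{\rm(1)} The graded $S$-module $F=H^*(\fg,\fh;L_\la)$ is a direct summand of
$B_{s_1}\otimes_S\dots\otimes_SB_{s_k}\otimes_S\C[\fs_a][-d(a)]$, and
\[
H^i(\fg,L_\la)\cong\bigoplus_j\Tor_j^S(\C,F)_{i+j}.
\]
In particular, $H^i(\fg,L_\la)=0$ unless $d(a)-k\le i\le d(a)+k+m$.

{\rm(2)} We have
\begin{equation}\label{formula}
\sum_i\dim H^i(\fg,L_\la)\,t^i=\sum_{\mu\in\Lambda}l_{\mu\la}\,Q_\mu ,
\end{equation}
where only finitely many $\mu$ contribute to each power of $t$.
\end{theorem}

\begin{proof}
The case $\la\notin\Lambda$ was noted in Section \ref{prelim}.

(1) By the last assertion of Lemma \ref{Z}, the complex $\cC(L_\la)$ is a direct summand in
$D(S)$ of the left hand side $X$ of \eqref{dec}, formed with $s_1,\dots,s_k$. The differential
of $X$ is zero, so $F$ is a direct summand of the module $X$. The composite
$\cC(L_\la)\to X\to F$ is then a quasi-isomorphism, and Lemma \ref{cartan}(2) gives the formula
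for $H^i$. The bounds hold because $\C\otimes_SB_{s_1}\otimes_S\dots\otimes_SB_{s_k}$ lies in
degrees $-k,\dots,k$ and $\dim\fs_a^\perp=m$.

(2) For $\mu=x\cdot\la_b$ in normal form we have $\bM_\mu=H_x\bM_{\la_b}$. Lemmas
\ref{straight} and \ref{lin}(1) show that $\bM_\mu\in\mathbb K$ and $P(\bM_\mu)=Q_\mu$. Write
$\bM_\mu=\sum_\nu d_{\nu\mu}\bL_\nu$, a finite sum. Intervals in $\Lambda$ are finite, so
$(d_{\nu\mu})$ is the two-sided inverse of the unitriangular matrix $(l_{\mu\la})$, and its
entries lie in $\Z[t]$. Consider
\[
\sum_{\nu\le\mu\le\la}P_\nu\,d_{\nu\mu}\,l_{\mu\la}.
\]
Each $\nu$ occurs in finitely many terms. By the lower bound in (1), only finitely many $P_\nu$
are non-zero modulo any given power of $t$. So the series converges $t$-adically and may be
rearranged. Summing first over $\mu$ gives $P_\la$, and summing first over $\nu$ gives the right
hand side of \eqref{formula}.
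\end{proof}

\subsection{Closed formulae}
Let $\cH_m$ be the Hecke algebra of $S_m$. Let $\tr_m$ be the Jones--Ocneanu trace \cite{Jo},
normalized by $\tr_1(1)=1+t$ and
\begin{equation}\label{markov}
\tr_m(h)=(1+t)\tr_{m-1}(h),\qquad \tr_m(hC_sh')=(t^{-1}+t^2)\tr_{m-1}(hh'),
\end{equation}
where $h,h'\in\cH_{m-1}$ and $s=(m-1,m)$. These rules determine it, since
$\cH_m=\cH_{m-1}+\cH_{m-1}C_s\cH_{m-1}$. Write $|a|=\sum|a_k|$.

\begin{corollary}\label{nn}
Let $m=n$ and $\la\in\Lambda$. Then
\[
P_\la=t^N(1-t^2)^n\sum_\mu l_{\mu\la}\,t^{|a|}
\sum_{y\in S_a}(-t)^{\ell(y)}\tr_n(H_{x_1}H_yH_{x_2^{-1}}).
\]
Here $\mu$ runs over the weights with normal form $(x_1,x_2)\cdot\la_a$ and $a_n\le0$, and
$S_a$ is the stabilizer of $a$ in $S_n$.
\end{corollary}

\begin{proof}
Now $\fs_a$ does not depend on $a$. The sum $\sum_jg_{a,j}t^{d(a^j)-d(a)}$ is the value of
\eqref{g} at $u_c=t$ for $c\le0$ and $u_c=t^{-1}$ for $c>0$. It vanishes if $a_n>0$. Otherwise
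it equals
\[
\prod_c\prod_{i=1}^{k_c}(1-t^{2i})=(1-t^2)^n\sum_{y\in S_a}t^{2\ell(y)}.
\]
Also $e_a=e\otimes e$, where $e$ is the corresponding idempotent for $S_a$. Lemma
\ref{eval}(2) gives $\tau_{\fs_a}(H_xe_a)=\tr_n(H_{x_1}eH_{x_2^{-1}})$.
\end{proof}

\begin{corollary}\label{finite}
Let $m\ge n$ and $\la\in\Lambda$, and suppose that $L_\la$ is locally finite over $\fgl_m$.
Then
\[
P_\la=(1-t^2)^n\prod_{i=1}^m(1+t^{2i-1})
\sum_{a_1<\dots<a_n\le0}\ \sum_{x\in S_n}t^{|a|-\ell(x)}\,l_{w'x\cdot\la_a,\la}.
\]
\end{corollary}

\begin{proof}
By \eqref{HS}, only weights whose first word has distinct letters contribute to
\eqref{formula}. For these, $W_a$ is trivial, no $a_k$ lies in $[1,r]$, and
$l_{yx\cdot\la_a,\la}=t^{N-\ell(y)}l_{w'x\cdot\la_a,\la}$ for $y\in S_m$ and $x\in S_n$. So
summation over $y$ replaces $H_yH_x$ in \eqref{Q} by $C_{w'}H_x$. Apply Lemma \ref{eval}(3), and
sum over $j$ as in the previous proof.
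\end{proof}

\begin{example}
Let $m=n=2$ and $\la=c\sigma$ with $c\in\Z$. The Cauchy formula and Kostant's theorem give
$\bL_\la=\sum_\pi t^{|\pi|}C_{w_0}\bM_{\la_a}$, where $\pi_1\ge\pi_2\ge0$ and
$a=(c-1-\pi_1,c-\pi_2)$. Either corollary yields $P_\la=t^{2|c|}(1+t)(1+t^3)$. By \eqref{sl},
\[
P(\fsl_{2|2},\C)=(1+t^3)(1+2t^2+2t^4+\cdots).
\]
The term $2t^2$ records the familiar central extensions of $\fsl_{2|2}$. So for $m=n$ the
twists by $\sigma$ matter, and the vanishing of $H^2(\fsl_{m|n},\C)$ used in \cite{SuZ} has
exceptions.
\end{example}

\begin{proposition}\label{generic}
Suppose that all the numbers $a_{k+1}-a_k$ and $|a_k-\kappa(a_k)|$ exceed $\ell(w_0)$. Then
$P_{w\cdot\la_a}=t^{d(a)}\tau_{\fs_a}(C_w)$ for every $w\in W$.
\end{proposition}

\begin{proof}
In \eqref{Aa}, the weights with $\sum e_k\le\ell(w_0)$ are regular and antidominant. For the
other terms use $C_w\MM^+\subset t^{-\ell(w)}\MM^+$. Together these give
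$C_w\bA_a\in\bM_{w\cdot\la_a}+t\MM^+$, and Lemma \ref{lin}(2) applies.
\end{proof}

\begin{remark}
Lemmas \ref{Z} and \ref{lin} also apply to a reductive Lie algebra, with $\Lambda=W\cdot0$.
There (KL1) is classical. The antidominant irreducible module is a Verma module, so
$\bA=\bM_{w_0\cdot0}$, and Lemma \ref{twist} applies with no $\gamma_j$, $v=w_0$ and $\chi=0$.
Writing $\tau_0$ for the form \eqref{tau} with $\fs=0$, we obtain
\begin{equation}\label{even}
P(\fg_0,L^{(0)}_{ww_0\cdot0})=t^{\ell(w_0)}\tau_0(C_w).
\end{equation}
For $\fgl_m$ this is $t^N\tr_m(C_w)$, by Lemma \ref{eval}(1).
\end{remark}

\section{Cohomology groups of the Lie superalgebra $\osp_{2|2n}$}\label{secosp}

Now let $\fg=\osp_{2|2n}$, so that $\fg_0=\C\oplus\fsp_{2n}$. We take the simple roots
$\es-\delta_1,\delta_1-\delta_2,\dots,2\delta_n$. Then
$\rho=-n\es+\sum(n+1-i)\delta_i$. The set $\Lambda$ of integral weights with trivial central
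character consists of those $\la$ for which $\la+\rho=a\es+\sum b_i\delta_i$, where $a\in\Z$ and
the $|b_i|$ are a rearrangement of $1,\dots,n-1,|a|$. Let $\la_a$ be the one with
$b_1\le\dots\le b_n\le0$. It is fixed by one simple reflection if $|a|<n$, and is regular
otherwise.

Theorem \ref{Kac} holds with the same proof, where $\Xi$ now consists of the weights
$k(\es+\delta_1)$, of degree $k\ge0$.

Property (KL1) holds by super duality. Indeed, the full category $\cO$ of $\osp_{2|2n}$ is the
case of \cite{CLW1} with head diagram of type $\mathfrak c$, no Levi roots in the head, and tail
truncated to one node. By \cite[Theorem 4.13]{CLW1}, on any finite set of weights the
$l_{\mu\la}$ coincide with Kostant homology polynomials of a symplectic Lie algebra of large
rank. These satisfy parity vanishing, also for singular weights \cite{So1}. So a parity function
exists on each finite subset of $\Lambda$, and hence on $\Lambda$ by compactness. Every simple
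root of $\fg_0$ is again simple for $\fg$, so Lemma \ref{Z} holds with the same proof.

List the positive odd roots as
\[
(\beta_1,\dots,\beta_{2n})
=(\es-\delta_1,\dots,\es-\delta_n,\es+\delta_n,\dots,\es+\delta_1).
\]
Let $\kappa(a)$ be the point of $[-n,n-1]$ nearest to $a$, and put
\[
\gamma_a=\beta_{n-\kappa(a)},\qquad \fs_a=[\fg_{\gamma_a},\fg_{-\gamma_a}],\qquad
d(a)=n^2+|a-\kappa(a)|.
\]

\begin{lemma}\label{ospA}
We have $\bL_{\la_a}=\bA_a:=\sum_{k\ge0}t^k\bM_{\la_a-k\gamma_a}$, and
$\cC(L_{\la_a})\cong\C[\fs_a][-d(a)]$.
\end{lemma}

\begin{proof}
Let $\fb^0=\fb$, and let $\fb^i$ be obtained from $\fb^{i-1}$ by the odd reflection in
$\beta_i$. Its Weyl vector is $\rho^i=\rho+\beta_1+\dots+\beta_i$. Let $M^i_\mu$ be the Verma
module for $\fb^i$ of highest weight $\mu+\rho-\rho^i$, with generator $v^i$.

Choose root vectors $e_i\in\fg_{\beta_i}$ and $f_i\in\fg_{-\beta_i}$. The map
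$\phi_i:M^{i-1}_\mu\to M^i_\mu$, $v^{i-1}\mapsto e_iv^i$, is induced from a map of
two-dimensional modules over $\fb^{i-1}+\fb^i$. It is bijective if $(\mu+\rho,\beta_i)\ne0$.
Otherwise its image $I^i_\mu$ is induced from a character of $\fb^{i-1}+\fb^i$, and its kernel is
$U(\fg)f_iv^{i-1}\cong I^i_{\mu-\beta_i}$.

Put $\la=\la_a$, $j=n-\kappa(a)$ and $\gamma=\beta_j$. The sequence $(\la+\rho,\beta_i)$ is
weakly increasing. It vanishes at $i=j$, also at $i=j+1$ if $|a|<n$, and nowhere else. Since
$(\gamma,\beta_i)>0$ for $i<j$, we get $M^{j-1}_{\la-k\gamma}\cong M_{\la-k\gamma}$ for all
$k\ge0$. Hence there is a resolution
\[
\cdots\to M_{\la-2\gamma}\to M_{\la-\gamma}\to M_\la\to I^j_\la\to0 .
\]
The first assertion follows once we know that $I^j_\la$ is irreducible.

We show that $I^j_\la$ embeds in $M^{2n}_\la$. All $\phi_i$ with $i>j$ are bijective, except for
$\phi_{j+1}$ when $|a|<n$. In that case we must check that
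\[
U(\fg)e_jv^j\cap U(\fg)f_{j+1}v^j=0.
\]
The elements $e=e_j$, $f=f_{j+1}$ and $[e,f]\ne0$ span a subalgebra of the negative nilradical
for $\fb^j$. Its enveloping algebra is $\C\langle e,f\rangle/(e^2,f^2)$, which has the
alternating words as a basis. So the left ideals generated by $e$ and by $f$ intersect trivially,
and the PBW theorem gives the claim.

The $\fg_{+1}$-invariants of $M^{2n}_\la$ form the irreducible module $M^{(0)}_\la$. Hence the
$\fn$-invariants of $M^{2n}_\la$ are one-dimensional, and its highest weight submodule
$I^j_\la$ is irreducible.

For the second assertion, apply Lemma \ref{twist} to the parabolic subalgebra opposite to
$\fb^{j-1}+\fb^j$. Here $v=w_0$ and $\rho_\fu=-\rho^{j-1}-\gamma/2$, so $\chi=\la+\rho+\rho^j$.
Comparing coordinates gives $\la_{\kappa(a)}+\rho=-\rho^j$ and
$\la_a=\la_{\kappa(a)}+(a-\kappa(a))\gamma$. Thus $\chi=(a-\kappa(a))\gamma$.
\end{proof}

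Lemma \ref{lin} is therefore available for $\osp_{2|2n}$. We state the result together with its
analogue for $\fsl_{m|1}$, for which $\la_a$, $\kappa$, $d$ and $\gamma_a=\gamma_1$ are those of
Section \ref{secanti}.

\begin{theorem}\label{defect1}
Let $(\fg,\fg')$ be $(\osp_{2|2n},\fsp_{2n})$, or $(\fsl_{m|1},\fsl_m)$ with $m\ge2$. The
irreducible highest weight $\fg$-modules with non-zero cohomology are the $L_\la$ with
$\la\in\Lambda$. If $\la=w\cdot\la_a$ in normal form, then
\[
H^i(\fg,L_\la)\cong H^{i-|a-\kappa(a)|}(\fg',L'_{ww_0\cdot0})\quad\text{for all }i,
\]
where $L'_\mu$ is the irreducible $\fg'$-module of highest weight $\mu$. For $\fsl_{m|1}$ the
Poincar\'e polynomial is $t^{d(a)}\tr_m(C_w)/(1+t)$.
\end{theorem}

\begin{proof}
By \eqref{sl} we may replace $(\fsl_{m|1},\fsl_m)$ by $(\fgl_{m|1},\fgl_m)$. In both families,
$\la_{a-1}=\la_a-\gamma_{a-1}$. If $\la_a$ is regular, then $\gamma_a=\gamma_{a-1}$. If $\la_a$
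is fixed by the simple reflection $s$, then $\gamma_a=s\gamma_{a-1}<\gamma_{a-1}$. In these two
cases respectively,
\begin{equation}\label{rec}
\bA_a=\bM_{\la_a}+t\bA_{a-1},\qquad \bA_a=\bM_{\la_a}+tH_s\bA_{a-1}.
\end{equation}

Let $\cH^+$ be the $\Z[t]$-span of the $H_y$. It contains all $C_y$, it is stable under right
multiplication by $tH_s$, and $\cH^+\bM_{\la_a}\subset\MM^+$. Iterating \eqref{rec} therefore
gives $\cH^+\bA_a\subset\MM^+$ for all $a$.

In the singular case $ws>w$, so $C_wC_s$ is an integral combination of the $C_y$, and
$C_wH_s=C_wC_s-tC_w\in\cH^+$. Thus in both cases \eqref{rec} gives
$C_w\bA_a\in\bM_\la+t\MM^+$. By Lemma \ref{lin}(2), $P_\la=t^{d(a)}\tau_{\fs_a}(C_w)$.

The line $\fs_a$ is a complement to $\fh'=\fh\cap\fg'$, so $\fs_a^\perp$ restricts
isomorphically onto $(\fh')^*$. The linear forms vanishing on $\fh'$ are $W$-invariant and act by
zero on $\overline B_w$. Hence $\tau_{\fs_a}$ is the form $\tau_0$ of $\fg'$, and \eqref{even}
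gives the isomorphism. The cohomology is non-zero because the lowest component of
$\overline B_w$ survives in the Koszul homology.
\end{proof}

\begin{corollary}
In Theorem \ref{defect1}, suppose that $\fg'$ has rank at least $2$, and let $i\in\{1,2\}$. Then
$H^i(\fg,L_\la)$ is one-dimensional if $d(a)-\ell(w)=i$, and zero otherwise.
\end{corollary}

\begin{proof}
The complex $\overline B_w\otimes\bigwedge(\fh')^*$, shifted by $d(a)$, starts with a
one-dimensional cohomology group in degree $e=d(a)-\ell(w)\ge0$. If $e=0$, the cohomology is
$H^*(\fg',\C)$, which vanishes in degrees $1$ and $2$. If $e=1$, the group in degree $2$ is the
kernel of $(\fh')^*\to H^2(X_w)\subset IH^2(X_w)$. Here $\ell(w)\ge\ell(w_0)-1$, so $X_w$
contains every Schubert curve and the kernel is zero.
\end{proof}

The finite dimensional modules are those with $w=w_0$. For $\osp_{2|2n}$ the corollary then gives
$\la=2\rho_1,\ -\beta_1$ in degree $1$, and $\la=2\rho_1+\beta_{2n},\ -2\beta_1$ in degree $2$.
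These are the weights listed in \cite[Theorem 8.1]{SuZ}.

\appendix
\section{Koszul homology of Soergel modules}\label{app}

Part (1) below is the usual Markov property of Soergel bimodules (cf.\ \cite{Kh,Ra}). We include
the short argument in the form needed here.

\begin{lemma}\label{eval}
{\rm(1)} For $\fgl_m$ we have $\tau_0=\tr_m$.

{\rm(2)} For $\fgl_{n|n}$ we have $\tau_{\fs_a}(H_{(x_1,x_2)})=\tr_n(H_{x_1}H_{x_2^{-1}})$.

{\rm(3)} For $\fgl_{m|n}$ and $x\in S_n$ we have
\[
\tau_{\fs_a}(C_{w'}H_x)=t^{-N-\ell(x)}\prod_{i=1}^m(1+t^{2i-1}).
\]
\end{lemma}

\begin{proof}
Let $R=\C[\es_1,\dots,\es_m]$ and $R'=R/(\es_m)$.

(1) The form $\tau_0$ sends the class of a bimodule $X$ to the Poincar\'e polynomial of
$\C\otimes^L_RX\otimes^L_R\C$. Tensoring with Soergel bimodules for $S_{m-1}$ commutes with the
operation $X\mapsto X^\flat=R'\otimes^L_RX\otimes^L_RR'$. So \eqref{markov} follows if
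\[
R^\flat\cong R'\oplus R'[-1],\qquad B_s^\flat\cong R'[1]\oplus R'[-2]
\]
as differential graded $R'$-bimodules, where $s=(m-1,m)$.

Denote the right hand variables by $\es_i'$. The bimodule $R$ has the Koszul resolution on the
$\es_i-\es'_i$. The bimodule $B_s[-1]$ has the Koszul resolution on
\[
\es_i-\es'_i\ \ (i<m-1),\quad \es_{m-1}+\es_m-\es'_{m-1}-\es'_m,\quad
\es_{m-1}\es_m-\es'_{m-1}\es'_m .
\]
Put $\es_m=\es'_m=0$. In each list the last element becomes zero and the others resolve $R'$. The
last element contributes an exterior generator, of degree $1$ and $3$ respectively, as required.

(2) Let $B$ and $B'$ be tensor products of bimodules $B_s$ for $S_m$ and for $S_n$, and write
$\overline B$, $\overline B{}'$ for their reductions on the left. For any $m\ge n$, the value of
$\tau_{\fs_a}$ on the class of $B\otimes_\C B'$ is the Poincar\'e polynomial of
$\overline B\otimes^L_R\overline B{}'$. Here $\es_{i_k}$ acts on $\overline B{}'$ as $\delta_k$,
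and the other $\es_i$ act by zero.

If $m=n$, then $i_k=k$. The module $\C\otimes_RB_{s_1}\otimes_R\dots\otimes_RB_{s_j}$, viewed as
a left $R$-module, is $B_{s_j}\otimes_R\dots\otimes_RB_{s_1}\otimes_R\C$. So (2) follows from
(1).

(3) The module $\overline B_{w'}[-N]$ is the coinvariant algebra of $S_m$. It has the Koszul
resolution on the elementary symmetric functions, and these act by zero on $\overline B{}'$. If
$B'$ has $j$ factors, the resulting Poincar\'e polynomial is
$t^{-N}(t^{-1}+t)^j\prod_i(1+t^{2i-1})$. The character $C_s\mapsto t^{-1}+t$ of $\cH_n$ sends
$H_x$ to $t^{-\ell(x)}$, which gives (3).
\end{proof}

\end{document}
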